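\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{alg}[thm]{Algorithm}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\PP{\mathbb{P}}
\newcommand\kk{\mathbb{K}}
\newcommand\fa{\mathfrak{a}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title[The complexity of finding binomials]{The complexity of finding binomials\\ in polynomial ideals}
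\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that deciding whether an ideal $I\subset\QQ[x_1,\dots,x_n]$ contains a binomial is EXPSPACE-complete. The problem is PSPACE-complete in bounded dimension and solvable in polynomial time for bounded~$n$. We also bound the degrees of generators of the binomial part of~$I$. If $I$ has dimension $r$ and generators of degree at most $d$ with integer coefficients bounded by $H$, the bound is $H^{d^{O(n)2^{O(r)}}}$. Up to the two constants it is attained for all $n\ge4$ and all values of the other parameters. The main tool is a faithful matrix representation of the quotient ring with controlled format, degrees and heights.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Jensen, Kahle and Katth\"an proved that it is decidable whether a polynomial ideal over $\QQ$ contains a \emph{binomial}, that is, a nonzero polynomial with at most two terms \cite[Theorem~1]{JKK}. We determine the complexity of this problem.

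\begin{thm}\label{t:main}
Deciding from generators whether an ideal $I$ of $S=\QQ[x_1,\dots,x_n]$ contains a binomial is
\begin{enumerate}
\item EXPSPACE-complete, even for homogeneous ideals generated by quadrics,
\item PSPACE-complete for ideals with $\dim S/I\le r$, for every fixed $r\ge0$,
\item possible in deterministic polynomial time for every fixed $n$.
\end{enumerate}
\end{thm}

Here polynomials are lists of terms with coefficients in binary and exponents in unary. The first two statements also hold with exponents in binary.

Our second result concerns the \emph{binomial part} $\Bin(I)$, the ideal generated by all binomials in~$I$. By \cite[Example~2]{JKK}, a degree bound for its generators has to involve the coefficients of the generators of~$I$. Kreuzer and Walsh \cite[Section~1]{KW} point out that no bound of this kind appears to be known. We find its order of growth. For integers $d,H\ge2$, say that a proper ideal has \emph{type $(n,r,d,H)$} if it lies in a polynomial ring over $\QQ$ with at most $n$ variables, has dimension at most $r$, and is generated by polynomials of degree at most $d$ with integer coefficients of absolute value at most~$H$.

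\begin{thm}\label{t:degree}
There are absolute constants $C>c>0$ with the following properties.
\begin{enumerate}
\item If $I$ has type $(n,r,d,H)$, then $\Bin(I)$ is generated by binomials of degree at most
\[H^{d^{Cn2^{Cr}}}.\]
\item For all $n\ge4$, $0\le r\le n$ and $d,H\ge2$, some ideal of type $(n,r,d,H)$ contains binomials, but none of degree less than
\[H^{d^{cn2^{cr}}}.\]
\end{enumerate}
\end{thm}

Thus the first binomial in an ideal can have triply exponential degree in $n$, one exponential beyond Gr\"obner bases, and nothing worse occurs. In particular, a search up to the degree bound does not prove Theorem~\ref{t:main}, since a single exponent need not fit into exponential space. We do not determine the best constants $c$ and~$C$. The Artinian case already shows how coefficients turn into degrees.

\begin{example}\label{e:artinian}
Let $m=n-2\ge1$ and $F(x)=2x^d-2x+1$. Let $I\subset\QQ[x_1,\dots,x_m,y,w]$ be generated by $x_{i+1}-F(x_i)$ for $i<m$ and by
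\[(x_1-1)(x_1+H),\quad (x_1+H)(y-1),\quad (y-1)^2,\quad w-1-x_m(y-1).\]
This ideal has type $(n,0,d,H)$. The quotient is $\QQ\times\QQ[\varepsilon]/\langle\varepsilon^2\rangle$, with
\[x_i=(1,c_i),\qquad y=(1,1+\varepsilon),\qquad w=(1,1+c_m\varepsilon),\]
where $c_1=-H$ and $c_{i+1}=F(c_i)$. One has $|c_{i+1}|\ge|c_i|^d$, and the $c_i$ are pairwise coprime because $F(0)=F(1)=1$. So a Laurent monomial $x^uy^aw^b$ is constant in the quotient exactly when $u=0$ and $a=-c_mb$. Hence $I$ contains binomials, and they all have degree at least $|c_m|\ge H^{d^{n-3}}$.
\end{example}

The plan of the proofs is as follows. After fixing a measure of size in Section~\ref{s:size}, we embed $S/I$ into a matrix algebra over $\QQ(z_1,\dots,z_r)$ with bounds on format, degrees and heights (Theorem~\ref{t:matrices}). This embedding takes the place of tropical geometry and of primary or cellular decomposition. In Section~\ref{s:matrix} we split the multiplicative relations among commuting matrices into a linear condition and a condition on algebraic numbers. The first can force huge exponents but only needs a rank computation. The second has small solutions, which can be enumerated. Section~\ref{s:lower} contains the lower bounds, and Section~\ref{s:algorithm} assembles Algorithm~\ref{a:main}.

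\subsection*{Related work and other versions of the problem}
The algorithm of \cite{JKK} computes the binomial part in the Laurent ring, and that of \cite{KW} computes all of $\Bin(I)$. We know of no complexity bound for either. The case $n=1$ was treated by Giesbrecht, Roche and Tilak~\cite{GRT}. Multiplicative relations in a finite-dimensional commutative $\QQ$-algebra given by a multiplication table can be found in polynomial time \cite{Ge,BBCIL,LS}. We borrow from \cite{BBCIL,LS} the separate treatment of semisimple and unipotent parts, and from \cite{JKK} the translation of binomials into relations among matrices. Rational function fields are used for this problem in~\cite{KW}.

Neither theorem extends to longer polynomials. Containment of a nonzero polynomial with at most $k$ terms is undecidable for $k=3$ by Boege, Hofer and Kahle~\cite{BHK}, and for every $k\ge3$ by Hofer~\cite{Hofer}.

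Ideal membership is EXPSPACE-complete \cite{MM,Mayr}, and bounds for membership and Gr\"obner bases that depend on the dimension appear in \cite{DFGS,MR}. Our lower bounds build on the ideals of Mayr and Meyer~\cite{MM}. These are generated by binomials, so they have to be placed inside an ideal that has no unwanted binomials. Without bounds, the existence of the embedding in Theorem~\ref{t:matrices} goes back to Malcev; see \cite{Lorenz} for a proof. Our induction on the dimension follows Hermann's method~\cite{Hermann}.

\section{Sizes of matrices}\label{s:size}

Throughout, $\kk=\QQ(z_1,\dots,z_r)$, logarithms of real numbers are to base two, and implied constants are absolute and effective. The \emph{norm} of a polynomial is the sum of the absolute values of its coefficients. We often use that a nonzero polynomial of degree at most $D$ in $m$ variables does not vanish on all of $\{0,\dots,D\}^m$.

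\begin{defn}
Let $D\ge2$ and $\eta\ge1$. A matrix over $\kk$ has \emph{size $(D,\eta)$} if it has at most $D$ rows and columns and equals $G/g$, where $g$ and the entries of $G$ lie in $\ZZ[z]$ and have degree at most $D$ and norm at most~$2^\eta$. For matrices over $\QQ[z]$ we require $g\in\ZZ$. When $(D,\eta)$ is understood, a matrix of size $(D^{O(1)},D^{O(1)}\eta)$ is \emph{moderate}.
\end{defn}

\begin{lemma}\label{l:linalg}
For matrices of size $(D,\eta)$, the following are moderate: sums and products of $D^{O(1)}$ matrices, minors, inverses, the coefficients of characteristic polynomials, some basis of a kernel, and some solution of a solvable linear system. These objects, and a nonsingular submatrix of maximal format, can be computed in space $((r+1)\log(D\eta))^{O(1)}$. They can also be computed in time $(D^{r+1}\eta)^{O(1)}$.
\end{lemma}
\begin{proof}
The norm is submultiplicative, so the size bounds follow from the Leibniz formula and Cramer's rule. Kronecker substitution reduces iterated products and determinants over $\ZZ[z]$ to the same tasks for integers with $D^{O(r+1)}\eta$ bits. These tasks lie in uniform NC \cite{Berkowitz,BCP}, so they can be done in polylogarithmic space and in polynomial time. Since $\kk$ is formally real, $\dim\ker G$ is the multiplicity of zero in the characteristic polynomial of~$G^TG$. Ranks of initial segments of the columns, and then of the rows, locate a maximal nonsingular submatrix. Cramer's rule gives the rest.
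\end{proof}

\section{Reducing to commuting matrices via Noether normalization}\label{s:reduce}

\begin{thm}\label{t:matrices}
Let $I\subset S$ have type $(n,r,d,H)$. There are commuting square matrices $X_1,\dots,X_n$ over $\kk$ of size $(\Delta,\Delta\log H)$, with $\Delta=d^{\,n2^{O(r+1)}}$, such that
\[I=\{f\in S: f(X_1,\dots,X_n)=0\}.\]
\end{thm}

For the proof we may assume that $r=\dim S/I$ and that the generators $f_1,\dots,f_s$ are linearly independent. Write $S_{\le k}$ for the polynomials of degree at most $k$, and set
\[I_k=\sum_i f_iS_{\le k},\qquad \delta=(2d^2)^n.\]
The \emph{degree} of a variety is the sum of the degrees of its irreducible components. By B\'ezout's inequality~\cite{Heintz}, a variety defined by polynomials in $S_{\le d}$ has degree at most $d^n$, and linear sections and projections do not increase degrees. We also use this weak form of Koll\'ar's Nullstellensatz~\cite{Kollar}:
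\begin{equation}\label{eq:kollar}
h\in\sqrt I\quad\Longrightarrow\quad h^e\in I_{(1+\deg h)(2d)^n}\ \text{ for some } e\le(2d)^n.
\end{equation}

\begin{lemma}\label{l:noether}
There is a basis $z_1,\dots,z_r,y_1,\dots,y_{n-r}$ of the linear forms in $S$, with coefficients in $\{0,\dots,d^n\}$, such that for each $j$ some $p_j\in I_{3\delta}\cap\QQ[z,y_j]$ has degree $\delta$ and contains $y_j^\delta$ with coefficient one.
\end{lemma}
\begin{proof}
Let $V\subset\PP^n$ be the closure of the complex variety of~$I$. Starting from $V\cap\{x_0=0\}$, cut successively with linear forms $z_1,\dots,z_r$, none of which vanishes on a component of the preceding section. There are at most $d^n$ components each time, so coefficients in $\{0,\dots,d^n\}$ suffice. The last section is empty. As $\dim V=r$, the $z_i$ are linearly independent. Complete them to a basis by some of the~$x_i$.

The image of $V$ under $(x_0:z:y_j)$ is a closed subvariety of $\PP^{r+1}$ that is defined over $\QQ$ and misses $(0:\dots:0:1)$. It has degree at most $d^n$, so it is the zero set of rational forms of degree~$d^n$. Hence some $h_j\in\sqrt I\cap\QQ[z,y_j]$ of degree $d^n$ contains $y_j^{d^n}$ with coefficient one. By \eqref{eq:kollar} we can take $p_j=h_j^{(2d)^n}$.
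\end{proof}

Fix such coordinates, and let $R=\QQ[z]$ and $k=n\delta+d$. Until the end of this section, monomials of $S$ are monomials in $z$ and~$y$. The $R$-module $S/I$ has a presentation with entries of degree at most one.

\begin{lemma}\label{l:presentation}
Let $\fa\subset I$ be an ideal, and let $m_1,\dots,m_\sigma\in S_{\le k}$ be monomials that form a basis of the image of $S_{\le k}$ in~$S/\fa$. Let $\Lambda=\fa+I_{3k}$ and consider the $\QQ$-linear map
\[\pi\colon (R_{\le1})^\sigma\to S/\Lambda,\qquad q\mapsto\sum_l q_lm_l.\]
Its image is the image of $S_{\le k+1}$. The $m_l$ generate $S/I$ over $R$, and $\ker\pi$ generates their relations.
\end{lemma}
\begin{proof}
Since $\fa$ is an ideal, the image of $\pi$ is that of $S_{\le k}+\sum_iz_iS_{\le k}$. A monomial of degree $k+1$ outside this sum has the form $y^ay_j^\delta$. Subtracting $y^ap_j\in I_{3k}$ moves it into the sum. This proves the first claim. The $R$-span of the $m_l$ in $S/I$ is therefore stable under all variables. It contains $1$, so it is~$S/I$.

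Let $M=R^\sigma/\langle\ker\pi\rangle$. For $f\in S_{\le k+1}$ let $[f]\in M$ be the class of any $\pi$-preimage of~$f$. This linear map kills $\Lambda\cap S_{\le k+1}$. Writing $f\in S_{\le k}$ as a combination of the $m_l$ modulo $\fa$ shows that $[z_if]=z_i[f]$. Let $F\subset S$ be the free $R$-module on the $y^a$ with $|a|\le k$, and let $\psi\colon F\to M$ be the $R$-linear map $y^a\mapsto[y^a]$. It agrees with $[\,\cdot\,]$ on $S_{\le k}$, so it is surjective. Its composition with $M\to S/I$ is the natural map. It remains to show $\psi(I\cap F)=0$.

The $p_j$ are a Gr\"obner basis, with initial terms $y_j^\delta$, for any term order that first compares the degree in~$y$. Write $f\in I\cap F$ as $\sum q_if_i$, and let $q_i'$ be the remainder of $q_i$ modulo the~$p_j$. Then $f-\sum q_i'f_i$ lies in $F$ and reduces to zero modulo the~$p_j$. So $f$ is an $R$-combination of polynomials $y^af_i$ with all $a_j<\delta$ and polynomials $y^ap_j$ with $|a|+\delta\le k$. All of these lie in $\Lambda\cap S_{\le k}$.
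\end{proof}

The choice $\fa=0$ gives $\sigma=d^{O(n^2)}$, which is enough for Theorem~\ref{t:main}. Theorem~\ref{t:degree} needs an exponent linear in~$n$. We obtain it by deforming a complete intersection to pure powers, a device familiar from elimination theory~\cite{Canny}.

\begin{lemma}\label{l:deform}
There is a $\QQ$-linear map $\Phi\colon S\to\QQ[t,z,y]$ whose kernel is an ideal contained in $I$, with the following property. The image of a monomial of degree $\nu$ has integer coefficients, degree at most $\nu$, degree at most $d$ in each $y_j$, and norm at most $H^{\nu d^{O(n)}}$.
\end{lemma}
\begin{proof}
In the new coordinates, and with denominators cleared, the $f_i$ have norm at most $H^{d^{O(n)}}$. Choose a regular sequence $g_1,\dots,g_{n-r}$ of linear combinations of the~$f_i$. Each $g_j$ has to avoid at most $d^n$ components of dimension greater than $r$, so coefficients in $\{0,\dots,d^n\}$ suffice. As $s\le(d+1)^n$, the $g_j$ also have norm at most $H^{d^{O(n)}}$.

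The polynomials $y_j^{d+1}-tg_j$ are a Gr\"obner basis in $S[t]$ for any term order that first compares the degree in~$y$. Let $\Phi$ be the normal form. Its kernel is an ideal of~$S$. Replacing $y_j^{d+1}$ by $tg_j$ lowers the degree in $(z,y)$ and does not raise the total degree. This gives the bounds.

Suppose that $\Phi(f)=0$. Setting $t=1/\varepsilon$ and clearing denominators yields
\[\varepsilon^Nf=\sum_j b_j\,(g_j-\varepsilon y_j^{d+1}),\qquad b_j\in S[\varepsilon].\]
Take $N\ge0$ minimal. If $N>0$, then $b|_{\varepsilon=0}$ is a syzygy of the $g_j$, hence a combination of Koszul syzygies. Subtracting the same combination of the Koszul syzygies of the $g_j-\varepsilon y_j^{d+1}$ makes $b$ divisible by $\varepsilon$, which contradicts minimality. So $N=0$, and setting $\varepsilon=0$ gives $f\in I$.
\end{proof}

We now remove the variables $z_i$ one at a time. Let $R_m=\QQ[z_1,\dots,z_m]$, with fraction field~$\kk_m$. A \emph{model over $R_m$} consists of matrices $P,X_1,\dots,X_n$ over $R_m$ such that the $X_i$ induce commuting endomorphisms of $M=\coker P$. These make $M$ an $S$-module.

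\begin{prop}\label{p:step}
Let $M$ be given by a model over $R_m$ of size $(D,\eta)$. Then the $x_i$ act on $M'=M\otimes_{R_m}\kk_m$ by moderate matrices. If $m\ge1$, there is a moderate model over $R_{m-1}$ whose module $M''$ satisfies
\[\Ann_SM=\Ann_SM'\cap\Ann_SM''.\]
\end{prop}
\begin{proof}
Choose a maximal nonsingular submatrix of $P$, and let $q$ be its determinant ($q=1$ if $P=0$). The chosen columns of $P$, together with the unit vectors of the rows not chosen, form a basis over~$\kk_m$. Rewriting the $X_i$ in this basis gives the first claim.

By Cramer's rule, $q$ annihilates the $R_m$-torsion of~$M$. If $qv$ is torsion, then so is $v$, and thus $qv=0$. Hence $M\to M'\oplus M/qM$ is injective, and $M''=M/qM$ satisfies the equation for the annihilators.

If $q$ is constant, then $M''=0$. Otherwise a substitution $z_i\mapsto z_i+c_iz_m$ for $i<m$, with integers $0\le c_i\le\deg q$, makes $q$ a constant multiple of a monic polynomial in~$z_m$. Applied to the whole model, it keeps the matrices moderate and does not change annihilators. Now $R_m/\langle q\rangle$ is free over $R_{m-1}$ of rank $\deg q\le D^2$, and $z_m$ acts on it by the companion matrix of~$q$. Substituting this matrix for $z_m$ in every entry of $P$ and the $X_i$ gives a moderate model of~$M''$.
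\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:matrices}]
Apply Lemma~\ref{l:presentation} with $\fa=\ker\Phi$. A basis of $\ker\pi$ and preimages of the $x_im_l$ under $\pi$ form a model of $S/I$ over~$R_r$. We bound its size. The space $\Phi(S_{\le4k})$ lies in the span of
\[(d+1)^{n-r}(4k+1)^{r+1}=d^{O(n(r+1))}\]
monomials. This number bounds both $\sigma$ and $\dim\Phi(I_{3k})$. Choose a basis of $\Phi(I_{3k})$ among the images of monomial multiples of the~$f_i$. Since $f\in\Lambda$ if and only if $\Phi(f)\in\Phi(I_{3k})$, the model is obtained from linear systems of format $d^{O(n(r+1))}$ with integer entries bounded by $H^{d^{O(n)}}$. So it can be chosen of size $(D,D\log H)$ with $D=d^{O(n(r+1))}$.

Now apply Proposition~\ref{p:step} for $m=r,\dots,0$, noting that $M'=M$ when $m=0$. Each step raises $D$ to a constant power. Take the block diagonal sum over $\kk$ of the $r+1$ resulting tuples of matrices.
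\end{proof}

\section{The matrix case}\label{s:matrix}

We begin with invertible matrices. Let $X_1,\dots,X_m\in\mathrm{GL}_\sigma(\kk)$ commute and have size $(D,\eta)$, where $m\le D$. Write $X^u=\prod_iX_i^{u_i}$. The \emph{relation lattice} of the $X_i$ is
\[L=\{u\in\ZZ^m: X^u\in\QQ^\times\Id\}.\]
Let $N_i$ be the logarithm of the unipotent factor in the multiplicative Jordan decomposition of~$X_i$. Then $X^u$ is semisimple if and only if $\sum_iu_iN_i=0$.

\begin{lemma}\label{l:log}
The $N_i$ are moderate matrices over~$\kk$.
\end{lemma}
\begin{proof}
Let $\chi\in\kk[t]$ be the characteristic polynomial of~$X_i$. For a polynomial $F$, consider the conditions $\chi\mid F\chi'$ and $\chi\mid tF'-1$. The first says that $F$ vanishes at the roots of~$\chi$. Together they say that $F$ agrees with the power series $\ln(t/\alpha)$ modulo $(t-\alpha)^{\mu+1}$ at each root $\alpha$ of multiplicity~$\mu$. So there is a solution of degree less than $2\sigma$, and it satisfies $F(X_i)=N_i$. With the two quotients as further unknowns, the conditions form a moderate linear system over~$\kk$.
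\end{proof}

Choose $\zeta\in\NN^r$ with entries at most $D^{O(1)}$ at which the denominators and determinants of the $X_i$ do not vanish. The rational matrices $Z_i=X_i(\zeta)$ are moderate. Let
\[E=\{u\in\ZZ^m:\text{all quotients of eigenvalues of $Z^u$ are roots of unity}\}.\]
Writing $\partial_j=\partial/\partial z_j$, let $U\subset\QQ^m$ be the space of solutions of
\begin{equation}\label{eq:U}
\sum_iu_iN_i=0,\qquad \sum_iu_i\tr\bigl(X^wX_i^{-1}\partial_jX_i\bigr)=0\quad(j\le r,\ w\in\NN^m,\ |w|<\sigma).
\end{equation}
A quotient of two eigenvalues of $Z^u$ has degree at most $\sigma^2$ over~$\QQ$. If it is a root of unity, its order is therefore at most~$2\sigma^4$. Put $\kappa=(2\sigma^4)!$.

\begin{prop}\label{p:split}
One has $\kappa\,(U\cap E)\subset L\subset U\cap E$.
\end{prop}
\begin{proof}
The $\partial_j$ extend to $\overline\kk$, where their common kernel is~$\overline\QQ$. Write $X_i=GT_iG^{-1}$ with upper triangular $T_i$ over $\overline\kk$, and let $\alpha_l\in\overline\kk{}^{\,m}$ collect the $l$-th diagonal entries. Then
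\[G^{-1}(\partial_jX_i)G=\partial_jT_i+[G^{-1}\partial_jG,T_i].\]
The commutator contributes nothing to the trace in \eqref{eq:U}, because $T^wT_i^{-1}$ commutes with~$T_i$. For $u\in\ZZ^m$ the trace equations thus read
\[\sum_{l=1}^\sigma\alpha_l^w\,\frac{\partial_j(\alpha_l^u)}{\alpha_l^u}=0.\]
Polynomials of degree less than $\sigma$ interpolate every function on $\{\alpha_1,\dots,\alpha_\sigma\}$. So these equations hold if and only if all $\alpha_l^u$ lie in~$\overline\QQ$. Hence $u\in U$ if and only if $X^u$ is semisimple with eigenvalues in~$\overline\QQ$. This gives the second inclusion.

Let $u\in U\cap E$. The characteristic polynomial of $X^u$ has coefficients in $\kk\cap\overline\QQ=\QQ$, so it equals that of~$Z^u$. Therefore $X^{\kappa u}$ is semisimple with a single eigenvalue, and this eigenvalue lies in $\kk\cap\overline\QQ=\QQ$.
\end{proof}

The next lemma is a variant of the bounds for multiplicative relations of Loxton and van der Poorten~\cite{LvdP} and Masser~\cite{Masser}. We include the argument because the bound must not involve the degree of a splitting field.

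\begin{lemma}\label{l:short}
The set $E$ is a saturated sublattice of $\ZZ^m$, and $\QQ E$ is spanned by vectors in $E$ whose entries are bounded by $(D\eta)^{O(m)}$.
\end{lemma}
\begin{proof}
Triangularize the $Z_i$ simultaneously, and let $\beta_l\in\overline\QQ{}^{\,m}$ collect the $l$-th diagonal entries. Let $h$ be the absolute logarithmic Weil height. The function $\nu(v)=\max_{l,l'}h(\beta_l^v/\beta_{l'}^v)$ on $\ZZ^m$ extends to a seminorm on~$\QQ^m$. Its integral zeros form $E$, which proves the first claim. The characteristic polynomials of the $Z_i$ are moderate, so $\nu(v)\le A\max_i|v_i|$ with $A=D^{O(1)}\eta$. By Dobrowolski's theorem~\cite{Dob}, a nonzero algebraic number of degree $e$ that is not a root of unity has height at least $c_0/e^2$, with an absolute $c_0>0$. So $\nu\ge c_0/\sigma^4$ on $\ZZ^m\setminus E$. Let $Q\ge2$ be the least integer with $A/Q<c_0/\sigma^4$.

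The space $\QQ E$ is spanned by its nonzero vectors $u$ of minimal support. Scale such a vector so that $\max_i|u_i|=1$. Dirichlet's approximation theorem gives an integer $1\le q\le Q^m$ and $v\in\ZZ^m$ with $\max_i|qu_i-v_i|\le1/Q$. Then $\nu(v)=\nu(v-qu)\le A/Q$, so $v\in E$. Moreover, $v$ is nonzero and its support lies in that of~$u$. Thus $v$ is a multiple of $u$, and its entries are bounded by~$Q^m$.
\end{proof}

\begin{cor}\label{c:lattice}
The space $\QQ L=U\cap\QQ E$ is defined by linear equations with integer coefficients bounded by $2^{D^{O(1)}\eta}$, and $\kappa\,(\QQ L\cap\ZZ^m)\subset L$.
\end{cor}
\begin{proof}
For $U$, clear denominators in \eqref{eq:U} and compare coefficients in~$z$. For $\QQ E$, apply Cramer's rule to the vectors from Lemma~\ref{l:short}. The rest follows from Proposition~\ref{p:split}, since $E$ is saturated.
\end{proof}

Binomials in the polynomial ring also see the nilpotent parts of the matrices. One additional invertible matrix accounts for them.

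\begin{proof}[Proof of Theorem~\ref{t:degree}\,(1)]
Let $X_1,\dots,X_n$ be the $\sigma\times\sigma$ matrices of Theorem~\ref{t:matrices}. They have size $(D,\eta)=(\Delta,\Delta\log H)$, and we may assume $D>n$. For $a\in\NN^n$ put $\bar a_i=\min(a_i,\sigma)$. The images of the powers of $X_i$ are constant from the $\sigma$-th power on, so $X^a$ and $X^{\bar a}$ have the same image. In particular, $x^a\in I$ implies $x^{\bar a}\in I$. It remains to treat a binomial $x^a-\lambda x^b\in I$ with $x^a,x^b\notin I$.

The matrices $X^{\bar a}$ and $X^{\bar b}$ have the same image $W\ne0$. Let $T=\{i:\max(a_i,b_i)\ge\sigma\}$. For $i\in T$ the space $W$ lies in the image of $X_i^\sigma$, so $X_i|_W$ is invertible. The vectors $a'=a-\bar a$ and $b'=b-\bar b$ lie in $\NN^T$, and $Y=\lambda^{-1}(X|_W)^{a'-b'}$ satisfies
\[X^{\bar b}=YX^{\bar a}.\]
This equation determines the endomorphism $Y$ of~$W$. So in a basis of $W$ consisting of columns of $X^{\bar a}$, both $Y$ and the $X_i|_W$ are moderate, however large $a$ and $b$ are.

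Let $L\subset\ZZ^T\times\ZZ$ be the relation lattice of $(X_i|_W)_{i\in T}$ and $Y$. The monoid
\[\Gamma=\{(u,v,j)\in\NN^T\times\NN^T\times\NN:(u-v,-j)\in L\}\]
is the intersection of a lattice with an orthant, and it contains $(a',b',1)$. By Corollary~\ref{c:lattice} and Cramer's rule, each extreme ray of its cone contains a nonzero element of $\Gamma$ with entries at most $2^{D^{O(1)}\eta}$. Every element of $\Gamma$ is a nonnegative combination of at most $2n+1$ of these. Subtracting the integer parts of the coefficients shows that $\Gamma$ is generated by vectors with entries at most $B=2^{D^{O(1)}\eta}$. Write
\[(a',b',1)=(u_0,v_0,1)+\sum_{l\ge1}(u_l,v_l,0)\]
in terms of such generators. By the definition of $L$, there are $\lambda_l\in\QQ^\times$ such that $I$ contains
\[x^{\bar a+u_0}-\lambda_0x^{\bar b+v_0}\qquad\text{and}\qquad x^{\bar a}(x^{u_l}-\lambda_lx^{v_l})\quad(l\ge1).\]
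Modulo these polynomials, $x^a$ is congruent to $(\prod_{l\ge0}\lambda_l)x^b$. Since $x^b\notin I$, the product equals~$\lambda$. Thus $x^a-\lambda x^b$ lies in the ideal generated by the binomials in $I$ of degree at most $n(\sigma+B)\le H^{\Delta^{O(1)}}$.
\end{proof}

\section{Hiding binomials}\label{s:lower}

Let $B=\QQ[z_1,\dots,z_\rho]$ and $e\ge2$. A \emph{chain} is a sequence $g_1,\dots,g_m$ of distinct monomials that starts with $z_1,\dots,z_\rho$ and in which each later member is a product of two earlier members (possibly equal) or the $e$-th power of one. The next proposition turns linear relations modulo a binomial ideal into exponents of binomials.

\begin{prop}\label{p:encode}
Let $g_1,\dots,g_m$ be a chain and $g,g'$ two of its members. Let $J\subset B$ be a proper ideal generated by binomials $g_i-\lambda g_j$ with $i\ne j$ and $\lambda\in\{1,H\}$. There is an ideal $I$ of type $(m+5,\rho+2,2e,H)$ whose binomials are, up to scalars and monomial factors, exactly the $y^{b_+}-y^{b_-}$ with
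\[b=b_+-b_-\in\ZZ^2\setminus\{0\},\qquad b_1g+b_2g'\in J.\]
Here $y=(y_1,y_2)$ are two of the variables. If the chain uses only products, then $I$ has generators of degree two that can be written down in polynomial time.
\end{prop}
\begin{proof}
The variables are $x_1,\dots,x_m,t,\theta,w,y_1,y_2$. Abbreviate $\hat g_i=x_i-t$ and $\varepsilon=w-t$. Expanding binomial coefficients in base two gives a polynomial $F(x,t,\theta)$ of degree at most $2e$, with coefficients $0$ and $\pm1$, such that $F(x,t,2)=(x-t)^e$. For each $l>\rho$ take the generator $\hat g_l-\hat g_i\hat g_j$ or $\hat g_l-F(x_i,t,\theta)$, according to whether $g_l$ was formed as $g_ig_j$ or as~$g_i^e$. Add $\varepsilon(\hat g_i-\lambda\hat g_j)$ for each generator of $J$, and
\[\varepsilon^2,\qquad\varepsilon(\theta-2),\qquad y_1-1-\varepsilon\hat g,\qquad y_2-1-\varepsilon\hat g'.\]
The quotient is $B[t,\theta]\oplus\varepsilon\,(B/J)[t]$, where $\theta$ acts as $2$ on the second summand. It has dimension $\rho+2$. The image $\xi_i\in B[t,\theta]$ of $x_i$ specializes to $t+g_i$ at $\theta=2$, and
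\[w=t+\varepsilon,\qquad y_1=1+\varepsilon g,\qquad y_2=1+\varepsilon g'.\]
The elements $t,\theta,\xi_i$ act on $(B/J)[t]$ as monic polynomials or nonzero scalars. So they are nonzerodivisors on both summands, and we may invert them. This makes all variables units. In particular, $I$ contains no monomial.

Suppose that $t^\alpha\theta^\beta w^\gamma x^uy^b$ is constant. Setting $\varepsilon=0$ and $\theta=2$ shows that $t^{\alpha+\gamma}\prod_i(t+g_i)^{u_i}$ is constant. By unique factorization, $u=0$ and $\alpha+\gamma=0$. Then $\beta=0$ and the constant is~$1$. The coefficient of $\varepsilon$ now gives $\gamma+t(b_1g+b_2g')=0$ in $(B/J)[t]$. Hence $\alpha=\gamma=0$ and $b_1g+b_2g'\in J$. Conversely, the last condition implies $y^b=1$.
\end{proof}

\begin{prop}\label{p:hard}
Deciding whether an ideal contains a binomial is EXPSPACE-hard for homogeneous ideals generated by quadrics, and PSPACE-hard for ideals of dimension zero.
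\end{prop}
\begin{proof}
Mayr and Meyer~\cite{MM} proved that it is EXPSPACE-hard to decide whether $g-g'\in J$, where $g,g'$ are monomials and $J$ is generated by differences of monomials. After multiplying all these monomials by a new variable, none is constant. A chain of products that contains them can be built in polynomial time. Evaluation at $(1,\dots,1)$ shows that $b_1g+b_2g'\in J$ forces $b_1+b_2=0$. So the ideal $I$ of Proposition~\ref{p:encode} contains a binomial if and only if $g-g'\in J$. The same holds for the ideal $\tilde I$ of the homogenized generators. Indeed, the homogenization of a binomial in $I$ has a monomial multiple in~$\tilde I$. Conversely, a nonzero homogeneous component of a binomial in $\tilde I$ dehomogenizes to a binomial in~$I$.

For dimension zero we use the usual encoding of space-bounded machines by binomials; compare~\cite{Mayr}. Take a deterministic one-tape machine that decides a PSPACE-complete language in polynomial space. We may assume that for each input length there is just one accepting configuration, and that it has no successor. Given an input, introduce a variable for each pair (cell, symbol) and each pair (cell, state). Configurations become squarefree monomials, and each transition at each cell becomes a difference of two quadratic monomials. Let $J$ be generated by these differences and the squares of the variables. Let $g$ and $g'$ be the initial and the accepting configuration. Applying a transition in either direction takes configurations to configurations. So $g-g'\in J$ if and only if $g$ and $g'$ are connected in the undirected configuration graph. By determinism, this means that the input is accepted.

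Choose a chain of products $g_1,\dots,g_m$ of polynomial length that contains $g$ and $g'$, and let $\pi_i$ be the $i$-th prime. Let $I$ be the kernel of
\[\QQ[x_1,\dots,x_m,y]\to\QQ\times B/J,\qquad x_i\mapsto(1,\pi_i+g_i),\quad y\mapsto(1,1+g-g').\]
It has dimension zero and is the product of two comaximal ideals with explicit generators of degree at most two. The $g_i$ are nilpotent in $B/J$, so all variables map to units. A Laurent monomial $x^uy^b$ is constant if and only if $u=0$ and $(1+g-g')^b=1$. A unipotent element of a $\QQ$-algebra has finite order only if it is~$1$. So $I$ contains a binomial if and only if $g-g'\in J$.
\end{proof}

For Theorem~\ref{t:degree}\,(2) we need a linear relation with a huge coefficient. We adapt the repeated squaring of counters due to Lipton~\cite{Lipton} and Mayr and Meyer~\cite{MM} so that it accumulates a scalar. Take variables $s_0,f_0$ and, for each level $1\le j\le k$, variables $s_j,f_j,m_j,p_j,q_j,v_j,a_j,b_j$. Put $Q_j=q_1\cdots q_j$ and $Q_0=1$. The \emph{relations of level $j$} are
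\begin{align*}
s_j&=p_js_{j-1}, & p_jf_{j-1}&=m_j,\\
m_ja_j&=q_js_{j-1}, & q_jf_{j-1}&=m_jb_j,\\
m_j&=v_js_{j-1}, & v_jf_{j-1}&=f_j,\\
p_jQ_{j-1}s_0&=p_jQ_{j-1}f_0a_j^e, & v_jQ_{j-1}s_0b_j^e&=v_jQ_{j-1}f_0.
\end{align*}
Let $J_{k,e}$ be the ideal given by the relations of all levels and by $Q_ks_0=HQ_kf_0$. Set $N_j=e^{2^j-1}$, so that $N_0=1$ and $N_j=eN_{j-1}^2$.

\begin{lemma}\label{l:counter}
One has $s_k-H^{N_k}f_k\in J_{k,e}$ and $f_k\notin J_{k,e}$.
\end{lemma}
\begin{proof}
We first show by induction on $j$ that, for all $\alpha,\beta,\gamma$ in the quotient ring,
\begin{equation}\label{eq:repeat}
\gamma Q_j(\alpha s_0-\beta f_0)=0\quad\Longrightarrow\quad\gamma(\alpha^{N_j}s_j-\beta^{N_j}f_j)=0.
\end{equation}
The case $j=0$ is trivial. Let $j\ge1$ and $N=N_{j-1}$. The induction hypothesis, applied to the last two relations of level $j$, gives $s_j=m_ja_j^{eN}$ and $f_j=m_jb_j^{eN}$. Applied with $\gamma q_j$ in place of $\gamma$, it gives $\gamma m_j(\alpha^Na_j-\beta^Nb_j)=0$. Using this equation $eN$ times proves~\eqref{eq:repeat}. The first claim is the case $j=k$ and $(\alpha,\beta,\gamma)=(1,H,1)$.

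For the second claim we construct sets $W_j$ of monomials in the variables of level at most $j$, and functions $\tau_j\colon W_j\to\ZZ$, with three properties.
\begin{itemize}
\item[(a)] $W_j$ contains $s_j$ and $f_j$ but no other multiples of them, $\tau_j(s_j)=0$, and $\tau_j(f_j)=N_j$.
\item[(b)] Applying a relation of level at most $j$, in either direction, preserves $W_j$ and~$\tau_j$.
\item[(c)] If one of the monomials $\mu Q_js_0$ and $\mu Q_jf_0$ lies in $W_j$, then both do, and $\tau_j(\mu Q_jf_0)=\tau_j(\mu Q_js_0)+1$.
\end{itemize}
Start with $W_0=\{s_0,f_0\}$. Let $W_j$ consist of $s_j$, $f_j$ and the following monomials, where $w\in W_{j-1}$, $i,l\ge0$, $\tau=\tau_{j-1}$ and $N=N_{j-1}$:
\[
\begin{array}{l|l|l}
\text{monomial}&\text{condition}&\text{value of }\tau_j\\\hline
m_j\,a_j^ib_j^l& i+l=eN& lN\\
p_j\,w\,a_j^ib_j^l& i+l=e\tau(w)& lN\\
q_j\,w\,a_j^ib_j^l& i+l=eN-1& lN+\tau(w)\\
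v_j\,w\,a_j^ib_j^l& i+l=e(N-\tau(w))& (eN-i)N
\end{array}
\]
Property (a) holds by definition. Relations of lower level change only $w$ and preserve~$\tau(w)$. When one of the first six relations of level $j$ applies to a monomial involving $w$, property (a) forces $w=s_{j-1}$ or $w=f_{j-1}$. Then $\tau(w)$ is $0$ or $N$, and (b) is read off from the table. By (c), the last two relations raise $\tau(w)$ by one when read from left to right. The first of them raises $i$ by $e$ and fixes $l$, and the second lowers $l$ by $e$ and fixes~$i$. So they preserve the condition and the value in both directions. Finally, (c) concerns only the third row, where it follows from (c) for $j-1$.

Define a linear functional by $\mu\mapsto H^{-\tau_k(\mu)}$ for $\mu\in W_k$ and by zero on all other monomials. By (b) and (c) it vanishes on~$J_{k,e}$. It does not vanish on~$f_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:degree}\,(2)]
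For $r<100$ use Example~\ref{e:artinian} and $n-3\ge n/4$. Otherwise put
\[k=\lfloor r/100\rfloor,\qquad h=\lfloor n/(100k)\rfloor,\qquad e=\max(2,\lfloor d/2\rfloor).\]
Then $h\ge n/(200k)$ and $e\ge d^{1/3}$. Consider $J=J_{k,e^h}$ in $\rho=8k+2$ variables. Build a chain from the variables, the powers $a_j^{e^i}$ and $b_j^{e^i}$ for $i\le h$, the $Q_j$, and the monomials in the relations. Each of the last needs at most three further products. The length $m$ of this chain satisfies $m+5\le100kh\le n$. If $e=2$, regard all powers as products.

Proposition~\ref{p:encode} with $g=s_k$ and $g'=f_k$ now gives an ideal of type $(n,r,d,H)$. By Lemma~\ref{l:counter}, its binomials correspond to the nonzero multiples of $b=(1,-H^N)$, where
\[N=e^{h(2^k-1)}\ge d^{\,n(2^k-1)/(600k)}\ge d^{\,cn2^{cr}}\]
for a small absolute constant $c>0$. They all have degree at least~$H^N$.
\end{proof}

\section{Algorithm}\label{s:algorithm}

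The following procedure decides whether a binomial exists without writing one down.

\begin{alg}\label{a:main}$ $\\
\textbf{Input:} Generators of degree at most $d$, where $d\ge2$, for an ideal $I\subset S$.\\
\textbf{Output:} Whether $I$ contains a binomial.
\begin{enumerate}
\item Clear denominators. If $1\in I_{3\delta}$, return yes.
\item For $r=0,1,\dots$, run through the coordinate systems allowed in Lemma~\ref{l:noether} and test by linear algebra whether the $p_j$ exist. Stop at the first success.
\item Compute a model of $S/I$ from Lemma~\ref{l:presentation} with $\fa=0$.
\item Apply Proposition~\ref{p:step} for $m=r,\dots,0$ to obtain commuting $\sigma\times\sigma$ matrices $X_i$ over $\kk$ with $I=\{f:f(X)=0\}$.
\item Let $W$ be the image of $(X_1\cdots X_n)^\sigma$. If $W=0$, return yes. Otherwise replace $X_i$ by $X_i|_W$ and $\sigma$ by $\dim W$.
\item Compute the equations \eqref{eq:U} of $U$ and the matrices $Z_i$.
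\item Run through all $v\in\ZZ^n$ within the bound of Lemma~\ref{l:short}. Keep a maximal linearly independent set of those for which
\[\prod_{j=1}^{2\sigma^4}\bigl(Z^{jv}\otimes\Id-\Id\otimes Z^{jv}\bigr)\]
is nilpotent.
\item Return yes if the span of these vectors meets $U$ nontrivially, and no otherwise.
\end{enumerate}
\end{alg}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The hardness statements are Proposition~\ref{p:hard}. We check that Algorithm~\ref{a:main} is correct. By \eqref{eq:kollar}, step~1 detects the unit ideal. Step~2 stops at $r=\dim S/I$. In step~5, $W=0$ if and only if $I$ contains a monomial. If $W\ne0$, the $X_i|_W$ are invertible. A binomial in $I$ then gives a nonzero vector in their relation lattice~$L$. Conversely, such a vector gives a binomial whose product with $(x_1\cdots x_n)^\sigma$ lies in $I$, for the original value of~$\sigma$. The eigenvalues of the matrix in step~7 are the products $\prod_j(\alpha^j-\beta^j)$ for eigenvalues $\alpha,\beta$ of~$Z^v$. So it is nilpotent exactly when $v\in E$, and the step finds a basis of~$\QQ E$. By Corollary~\ref{c:lattice}, step~8 tests whether $L\ne0$.

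Let $\ell\ge2$ be the length of the input and $\omega=2^rn\log(d\ell)$. The linear systems in steps 1--3 have format and bit length at most $d^{O(n^2)}\ell^{O(1)}$. Each round of step~4 raises the sizes to a constant power. So the $X_i$ have size $(D,\eta)$ with $\log(D\eta)\le\omega^{O(1)}$. The number of equations for $U$ and the sizes of the matrices in step~7 are then at most~$2^{\omega^{O(1)}}$.

The objects that we search through are coordinate systems, the substitutions in Proposition~\ref{p:step}, the point $\zeta$, and the vectors~$v$. Each has $\omega^{O(1)}$ bits and can be stored. Everything else is computed by $O(r+1)$ successive stages of linear algebra, each of which needs space $\omega^{O(1)}$ by Lemma~\ref{l:linalg}. As usual, the output of a stage is not stored, and each of its bits is recomputed when needed. The algorithm therefore runs in space
\[\bigl(2^rn\log(d\ell)\bigr)^{O(1)}.\]
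This is exponential in general and polynomial for fixed $r$, even if exponents are given in binary.

For fixed $n$, all sizes and the lengths of all searches are polynomial in~$d\ell$. Storing the intermediate results then gives polynomial time.
\end{proof}

\begin{remark}
Generators of $\Bin(I)$ are obtained after step~4 by comparing $X^a$ and $X^b$ for all exponents up to the bound of Theorem~\ref{t:degree}\,(1). If linearly dependent input polynomials are discarded first, this takes time $\ell^{O(1)}H^{d^{n2^{O(r+1)}}}$. Up to the constants, no algorithm that prints the coefficients in binary can do better. To see this, replace $y_2$ by $2y_2$ in the proof of Theorem~\ref{t:degree}\,(2), or $y$ by $2y$ in Example~\ref{e:artinian}. This multiplies the coefficients of the generators by at most four. The quotient of the two coefficients of any binomial in the ideal then has at least $H^{d^{cn2^{cr}}}$ binary digits.
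\end{remark}

\end{document}
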